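# How little does it take to rule out mad families?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Horowitz–Shelah theorem that $ZF+DC_{\aleph_1}+$"no mad family exists" has the consistency strength of $ZFC$, using one explicit forcing whose conditions are finite sets ordered by inclusion.

## Introduction

This note is about obtaining a model without mad families by elementary means. A family $\mathcal A\subseteq[\omega]^\omega$ is *almost disjoint* if distinct members of it have finite intersection. It is *mad* if, in addition, it is infinite and every infinite subset of $\omega$ has infinite intersection with one of its members. Mathias [Ma] obtained a model of $ZF+DC$ without mad families from a Mahlo cardinal. Törnquist [To] showed that Solovay's model is such a model, so that an inaccessible suffices. Horowitz and Shelah then removed large cardinals altogether:

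**Theorem [HS1]:** The theories $ZFC$ and $ZF+DC_{\aleph_1}+$"no mad family exists" are equiconsistent.

Their proof builds a ccc forcing that is saturated with respect to small ccc posets forcing $MA_{\aleph_1}$. It reflects the madness of a definable family to small subforcings, and constructs, by a long induction, a Ramsey ultrafilter that avoids the family. It gives $DC_{<\kappa}$ for every $\kappa$ satisfying certain arithmetical hypotheses. We shall prove the following:

**Theorem:** For every regular uncountable $\kappa$, some ccc extension of $V$ has an inner model which contains all of its reals and satisfies $ZF+DC_{<\kappa}+$"no mad family exists".

The case $\kappa=\aleph_2$ gives the theorem of [HS1], the other direction being Gödel's.

The closest earlier argument is in [HS2], where Horowitz and Shelah treat $\theta$-mad families for a supercompact $\theta$ and already do without Ramsey ultrafilters. They first force with a poset whose conditions are iterations along well-founded partial orders, and then with the resulting generic iteration. They close off to find a subiteration to which both the madness of the family and an ultrafilter reflect, and they amalgamate over it.

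The proof below has no preliminary forcing, no saturation or bookkeeping, no closing-off argument and no cardinal arithmetic. Two things make this possible. First, the forcing is written down directly, in such a way that amalgamation is the union of finite sets and the automorphisms come from permutations of $\kappa\times\kappa$. Second, the ultrafilter is defined in one line from countably many members of the family, and we never need the family to be maximal in an intermediate model.

Several ingredients are borrowed. The sets $b(q)$ in the last subclaim, and the comparison of two independent copies of a name, come from [To, §3]. Such sets are combined with an ultrafilter in [HS2, Claim 11]. Zapletal [Za, Theorem 4.2] also diagonalizes an ultrafilter that need not be Ramsey, in a proof for Solovay's model. The arguments of [ST] and [HLZ] likewise start from countably many members of the family. Our forcing is in essence a non-linear finite support iteration of Mathias forcings relative to filters, and the inner model is defined as in [So]. No result about mad families is quoted in the proof, which assumes only textbook facts on forcing and ordinal definability ([Je], [Ku]).

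## The proof

**Hypothesis 1:** $\kappa$ is a regular uncountable cardinal.

**Definition 2:** 1. A set $X\subseteq\kappa\times\kappa$ is *small* if $|X|<\kappa$. The letters $S,X,Y,Z$ denote small sets in $V$. The *height* $ht(X)<\kappa$ is the least $\alpha$ with $X\subseteq\alpha\times\kappa$. Write $Y\lhd S$ if $Y\subseteq S$ and $ht(Y)<ht(S)$.

2\. We define $\mathbb P_X$ by recursion on $ht(X)$.

a. A *$Y$-name* is a set $B\subseteq\omega\times\mathbb P_Y$. A set $p$ *puts $n$ in $B$* if $(n,r)\in B$ for some $r\subseteq p$.

b. A *coordinate* is a pair $i=(S,F)$ such that, for some $Y\lhd S$, $F$ is a set of $Y$-names. Its *support* is $S$.

c. The *statements about* $i=(S,F)$ are the formal expressions
$$[n\in z_i]\qquad\text{and}\qquad[z_i\setminus m\subseteq B]\qquad(n,m<\omega,\ B\in F).$$
Those of the second kind are called *promises*.

d. $\mathbb P_X$ consists of the finite sets $p$ of statements about coordinates with support contained in $X$, such that:

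$(*)$ If $[n\in z_i]$ and $[z_i\setminus m\subseteq B]$ belong to $p$ and $n\ge m$, then $p$ puts $n$ in $B$.

The recursion is legitimate, since $Y\lhd S\subseteq X$ implies $ht(Y)<ht(X)$.

3\. Let $\mathbb P=\bigcup_X\mathbb P_X$. A condition $q$ *extends* $p$ if $q\supseteq p$. Let $p|X$ be the set of statements in $p$ whose coordinates have support contained in $X$.

We regard a $Y$-name $B$ as a forcing name in the usual way, with $B[G]=\{n:(n,r)\in B\text{ for some }r\in G\}$. Thus the coordinate $i=(S,F)$ tries to add a set $z_i$ that is almost contained in every set named in $F$. Note that $X\subseteq Y$ implies $\mathbb P_X\subseteq\mathbb P_Y$.

**Claim 3:** 1. If $p\in\mathbb P$, then $p|X\in\mathbb P_X$. If moreover $q\in\mathbb P_X$ extends $p|X$, then $p\cup q\in\mathbb P$.

2\. $\mathbb P$ is ccc.

3\. If $X\subseteq Y$, then there are a small $Z$ with $Y\cap Z=X$ and an automorphism $\pi$ of $\mathbb P$ that is the identity on $\mathbb P_X$ and maps $\mathbb P_Y$ onto $\mathbb P_Z$.

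**Proof:** 1. If the support of $i$ is contained in $X$, then a name $B$ in a promise about $i$ is an $X$-name. So if $p$ puts $n$ in $B$, then $p|X$ does too, and hence $p|X$ satisfies $(*)$. The statements of $p\cup q$ about a given coordinate all lie in $q$ if its support is contained in $X$, and all lie in $p$ otherwise. Hence $p\cup q$ satisfies $(*)$.

2\. Given uncountably many conditions, apply the $\Delta$-system lemma to the finite sets of coordinates about which they make statements. As $\omega$ has only countably many finite subsets, we find two of the conditions, $p$ and $q$, that contain the same statements $[n\in z_i]$ for each $i$ in the root. If one of $p,q$ contains a promise about some coordinate $i$, then it contains every statement $[n\in z_i]$ of $p\cup q$. So $p\cup q$ satisfies $(*)$.

3\. In each level $\{\alpha\}\times\kappa$, exchange the points of $Y\setminus X$ with equally many points outside $Y$, and fix the remaining points. This gives a permutation $\pi$ of $\kappa\times\kappa$ that preserves heights and fixes $X$ pointwise. The set $Z=\pi[Y]$ satisfies $Y\cap Z=X$. Let $\pi$ act recursively on names and coordinates by
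$$\pi B=\{(n,\pi r):(n,r)\in B\},\qquad \pi(S,F)=(\pi[S],\{\pi B:B\in F\}),$$
where $\pi r$ results from replacing $i$ and $B$ by $\pi i$ and $\pi B$ in each statement of $r$. Definition 2 refers to small sets only through inclusion and height. So, by induction on $ht(S)$, $\pi$ maps $\mathbb P_S$ isomorphically onto $\mathbb P_{\pi[S]}$, and it is the identity on $\mathbb P_S$ when $S\subseteq X$. $\square$

Fix $G\subseteq\mathbb P$ generic over $V$, and let
$$G_X=G\cap\mathbb P_X,\qquad \mathbb Q_X=\{p\in\mathbb P:p|X\in G_X\}.$$
By Claim 3(1), $\mathbb P_X$ is a complete subforcing of $\mathbb P$, with projection $p\mapsto p|X$. The usual factorization therefore applies: $G_X$ is $\mathbb P_X$-generic over $V$, and $G$ is $\mathbb Q_X$-generic over $V[G_X]$, with $V[G_X][G]=V[G]$.

**Claim 4:** 1. Every sequence in $V[G]$ of fewer than $\kappa$ ordinals, or of fewer than $\kappa$ subsets of $\omega$, belongs to some $V[G_X]$.

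2\. Suppose that $Y\cap Z=X$, that $r,s,t\in\mathbb Q_X$, and that $s$ and $t$ extend $r$. Then $r$, $s|Y$ and $t|Z$ have a common extension in $\mathbb Q_X$.

3\. Suppose that, in $V[G_X]$, $U$ is a nonprincipal ultrafilter on $\omega$. Then some infinite $z\subseteq\omega$ in $V[G]$ is almost contained in every member of $U$.

**Proof:** 1. By the ccc, the sequence has a name involving fewer than $\kappa$ conditions. As $\kappa$ is regular, they all lie in one $\mathbb P_X$.

2\. Take $g\in G_X$ extending $s|X$ and $t|X$. By Claim 3(1), the sets $s'=(s|Y)\cup g$ and $t'=(t|Z)\cup g$ are conditions, in $\mathbb P_Y$ and $\mathbb P_Z$ respectively. We apply that claim twice more. Since $s'\supseteq r|Y$, the set $r\cup s'$ is a condition. Since $Y\cap Z=X$, we have $(r\cup s')|Z=(r|Z)\cup g\subseteq t'$, so $r\cup s'\cup t'$ is a condition. Its restriction to $X$ is $g$, so it belongs to $\mathbb Q_X$.

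3\. Choose a $\mathbb P_X$-name $\dot U$ for $U$ that every condition forces to be a nonprincipal ultrafilter. Let $F$ be the set of $X$-names $B$ with $\Vdash_{\mathbb P_X}B\in\dot U$. Every member of $U$ has a name in $F$: take any name for it, and modify it to denote $\omega$ whenever its value is not in $\dot U$. Let
$$S=X\cup\{(ht(X),0)\},\qquad i=(S,F),\qquad z=\{n:[n\in z_i]\in\textstyle\bigcup G\}.$$

Let $B\in F$. To any condition we may add $[z_i\setminus m\subseteq B]$ for a large enough $m$. So some member of $G$ contains such a promise, and then $z\setminus m\subseteq B[G]$ by $(*)$.

To see that $z$ is infinite, let $p\in\mathbb P$ and $k<\omega$. The finitely many names in the promises of $p$ about $i$ are forced by $\mathbb P_X$ to have infinite intersection. So there are $n\geq k$ and $q\in\mathbb P_X$ extending $p|X$ such that $q$ puts $n$ in all of them. Now $p\cup q$ is a condition, and $q$ contains no statement about $i$, because $S\not\subseteq X$. Hence $p\cup q\cup\{[n\in z_i]\}$ is a condition. $\square$

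**Definition/Claim 5:** In $V[G]$, let $V_1=HOD(Ord^{<\kappa})$ be the class of sets hereditarily definable from sequences of ordinals of length $<\kappa$. Then $V_1$ is closed under sequences of length $<\kappa$, contains all reals, and satisfies $ZF+DC_{<\kappa}$.

**Proof:** This is the standard argument. The class $V_1$ is transitive and closed under the Gödel operations, and each of its rank initial segments is ordinal definable and so belongs to it. Hence $V_1\models ZF$.

By the reflection theorem, there is a definable map $\Phi$ from $Ord^{<\kappa}$ onto the class of sets definable from members of $Ord^{<\kappa}$. Given $f:\gamma\to V_1$ with $\gamma<\kappa$, choose $e_\beta$ with $\Phi(e_\beta)=f(\beta)$ for each $\beta<\gamma$. By the regularity of $\kappa$, a single member of $Ord^{<\kappa}$ codes $(e_\beta:\beta<\gamma)$, so $f\in V_1$. In particular, $V_1$ contains all reals. It also follows that an instance of $DC_\gamma$ in $V_1$, for $\gamma<\kappa$, remains an instance in $V[G]$, and that the solution given there by choice lies in $V_1$. $\square$

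**Main claim 6:** In $V_1$, no infinite almost disjoint family is maximal.

**Proof:** Let $\mathcal A\in V_1$ be an infinite almost disjoint family. In $V[G]$ we have $\mathcal A=\{x\subseteq\omega:\varphi(x,e)\}$ for some formula $\varphi$ and some $e\in Ord^{<\kappa}$. Choose distinct $a_n\in\mathcal A$ for $n<\omega$. By Claim 4(1), there is $X$ such that $e$ and $(a_n:n<\omega)$ belong to $M=V[G_X]$.

Working in $M$, choose nonprincipal ultrafilters $W$ and $U_n$ $(n<\omega)$ on $\omega$ with $a_n\in U_n$, and form the ultrafilter
$$U=\{b\subseteq\omega:\{n:b\in U_n\}\in W\}.$$
Each member of $U$ has infinite intersection with infinitely many of the $a_n$. So $U$ is nonprincipal and $U\cap\mathcal A=\emptyset$.

**Subclaim:** Every $a\in\mathcal A$ is disjoint from some member of $U$.

This suffices. The infinite set $z$ given by Claim 4(3) then has finite intersection with every member of $\mathcal A$, and $z\in V_1$.

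**Proof of the subclaim:** Suppose that $a\in\mathcal A$ meets every member of $U$. From now on we force over $M$ with $\mathbb Q=\mathbb Q_X$, and all conditions are taken from $\mathbb Q$. In the forcing language, $\dot{\mathcal A}$ abbreviates $\{x\subseteq\omega:\varphi(x,\check e)\}$.

By Claim 4(1), $a$ has a $Y$-name for some $Y\supseteq X$. Intersecting it with $\omega\times\mathbb Q$, we get a $\mathbb Q$-name $\dot a\subseteq\omega\times\mathbb P_Y$ for $a$. In $M$, define for $q\in\mathbb Q$
$$b(q)=\{n:\text{some extension of }q\text{ puts }n\text{ in }\dot a\}.$$
If $q\in G$, then $a\subseteq b(q)$, so $\omega\setminus b(q)\notin U$ and hence $b(q)\in U$. Thus $G$ misses the set $\{q:b(q)\notin U\}$, which belongs to $M$. By genericity, there is $p\in G$ such that:

a. $b(q)\in U$ for every $q$ extending $p$.

b. $p$ forces that $\dot{\mathcal A}$ is almost disjoint and $\dot a\in\dot{\mathcal A}$.

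Since $a\subseteq b(p)\in U$ and $a\notin U$, there is $n\in b(p)\setminus a$. So $p$ has extensions $q_1$ and $q_2$ with $q_1\Vdash n\in\dot a$ and $q_2\Vdash n\notin\dot a$. Enlarge $Y$ so that $q_1,q_2\in\mathbb P_Y$, and take $Z$ and $\pi$ from Claim 3(3). Being the identity on $\mathbb P_X$, the map $\pi$ does not change $q|X$, which is the largest member of $\mathbb P_X$ contained in $q$. So it restricts to an automorphism of $\mathbb Q$ in $M$. As $\pi$ fixes $\check e$, the symmetry lemma gives
$$\pi q_2\Vdash\ \pi\dot a\in\dot{\mathcal A}\ \text{ and }\ n\notin\pi\dot a.$$

We have $q_1\in\mathbb P_Y$ and $\pi q_2\in\mathbb P_Z$, so by Claim 4(2), with $r=\emptyset$, they have a common extension. It forces that $\dot a$ and $\pi\dot a$ are distinct members of an almost disjoint family. Hence there are a condition $r\supseteq q_1\cup\pi q_2$ and $k<\omega$ such that
$$r\Vdash\dot a\cap\pi\dot a\subseteq k.$$

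Both $r$ and $\pi^{-1}r$ extend $p$. By (a), the set $b(r)\cap b(\pi^{-1}r)$ belongs to $U$, so it contains some $m\geq k$. Thus some $s\supseteq r$ puts $m$ in $\dot a$ and, applying $\pi$, some $t\supseteq r$ puts $m$ in $\pi\dot a$. As $\dot a\subseteq\omega\times\mathbb P_Y$ and $\pi\dot a\subseteq\omega\times\mathbb P_Z$, the same holds for $s|Y$ and $t|Z$ respectively. By Claim 4(2), the conditions $r$, $s|Y$ and $t|Z$ have a common extension. It forces $m\in\dot a\cap\pi\dot a$, contradicting the choice of $r$.

This proves the subclaim, and with it the main claim and the theorem. $\square$

## Open problems

We mention two questions that the argument does not decide.

1. Does every subset of $[\omega]^\omega$ in $V_1$ have the Ramsey property?

By [HLZ], under countable choice for reals, the Ramsey property for all sets excludes mad families. A positive answer would therefore strengthen Main claim 6.

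2. ([HS2]) For uncountable regular $\theta$, which large cardinals, if any, are needed for a model of $ZF+DC_\theta$ without $\theta$-mad families?
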